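\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Step}[1]{\medskip\noindent\textit{Step #1.}}

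\title{Homology of Littlewood complexes, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, Snowden and Weyman proved that the Littlewood complex $L^\lambda_\bullet$ of a symplectic space $V$ has at most one non-zero homology group, which is irreducible and is given by a modification rule. We give a short proof by induction on the number of boxes of $\lambda$. An explicit homotopy shows that the Casimir operator acts on the homology by a scalar. A short exact sequence relates $L^\lambda_\bullet\otimes V$ to the complexes of the partitions that differ from $\lambda$ by one box. Comparing eigenvalues in the long exact sequence gives the theorem together with the rule. The only representation theory needed is Weyl's construction of the irreducible representations and two basic facts about symmetric groups. The argument also covers the orthogonal and general linear groups.
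\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main theorem}

Fix a complex symplectic space $V$ of dimension $2n$. Every partition $\lambda$ has a \textbf{Littlewood complex} $L^\lambda_\bullet$, a finite complex of representations of $\Sp(V)$. It is the multiplicity space of $\bS_\lambda(E)$ in the Koszul complex of the quadrics that define the linear maps $E\to V$ with isotropic image. Its homology was determined by Sam, Snowden and Weyman \cite[Theorems 1.1 and 3.6]{SSW}. To state their result, let $\lambda^\dag_j$ be the length of the $j$th column of $\lambda$, and put $x_j=\lambda_j^\dag-n-j$ for all $j\ge1$.

\begin{theorem}[Sam--Snowden--Weyman]\label{thm:intro}
The complex $L^\lambda_\bullet$ is exact unless the numbers $|x_1|,|x_2|,\dots$ are distinct and non-zero. If they are, it has exactly one non-zero homology group, in degree
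\[
\#\{(r,s) : r\le s,\ x_r+x_s>0\}.
\]
This group is the irreducible representation $\bS_{[\mu]}(V)$, where $(\mu_j^\dag-n-j)_{j\ge1}$ is the decreasing rearrangement of $(-|x_j|)_{j\ge1}$.
\end{theorem}

In \cite{SSW} the degree and the partition $\mu$ are described by a \textbf{modification rule}, which has a Weyl group form and a border strip form. We check in \S\ref{ss:sprule} that both agree with the description above. The purpose of this paper is to give an elementary proof of Theorem~\ref{thm:intro}, and of its analogues for $\bO(V)$ and $\GL(V)$ (Theorems~\ref{thm:o} and~\ref{thm:gl}).

\subsection{An example}\label{ss:introex}

The method is visible for $n=1$. Here $L^{(1)}_\bullet=V$, and $L^{(1,1)}_\bullet$ is the exact complex $\bC\to\lw^2V$. Lemma~\ref{lem:branch} gives a short exact sequence
\[
0\to L^{(1,1)}_\bullet\otimes V\to L^{(2,1)}_\bullet\oplus L^{(1,1,1)}_\bullet\to L^{(1)}_{\bullet-1}\to0.
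\]
So the middle term has homology $V$, in degree $1$, and we must decide which summand carries it. The Casimir operator acts on $V$ by $3$. By Lemma~\ref{lem:casimir} it acts on the homology of the two summands by $9$ and $3$ respectively. Hence $L^{(2,1)}_\bullet$ is exact and $\rH_1(L^{(1,1,1)}_\bullet)=V$.

\subsection{Relation to earlier proofs}

The proof in \cite{SSW} builds modules from vector bundles on a Grassmannian and resolves them by the Borel--Weil--Bott theorem and Weyman's geometric method. It matches Bott's algorithm with the modification rule, and then identifies the modules with modules of covariants by means of the character formulas of Koike and Terada \cite{KT}. Even and odd orthogonal groups require different constructions.

The theorem can also be extracted from Kostant's theorem on Lie algebra homology \cite{Kos}, in two ways. First, Howe duality turns it into a case of Enright's formula for unitary highest weight modules \cite{Enr}. The relevant cases were deduced from Kostant's formula by Cheng, Kwon and Wang \cite{CKW}; see also \cite{HLT}. Second, transposing all partitions turns the Koszul complex into the cochain complex of a two-step nilpotent Lie algebra. Sam \cite{Sam} computed the homology of this algebra twice: from \cite{SSW}, and from Kostant's theorem together with a comparison of minimal coset representatives and border strips. Transposing the latter computation is the shortest earlier route that we know.

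Our proof uses no sheaf cohomology, Lie algebra homology, Howe duality or character formula, and it does not transpose the complex. It keeps one ingredient of Kostant's argument, a Casimir identity, which here comes from a short count. The analysis of extremal weights and coset representatives is replaced by an induction with two cases, and these cases produce the modification rule directly.

\subsection{Sources of the argument}

The identity \eqref{eq:homotopy} is a form of Kostant's formula for the Laplacian. Its transposed version was derived explicitly by Getzler \cite[\S5]{Get}. For a one-dimensional orthogonal space, the complex $K^d$ below is the chain complex of the matching complex. The Laplacian was used in that case by J\'ozefiak and Weyman \cite{JW} and by Dong and Wachs \cite{DW}, and our count extends theirs to matchings decorated with vectors. Tensoring with $V$ and projecting to a Casimir eigenspace is the translation principle of Jantzen and Zuckerman \cite{Jan,Zuc}. Cox, De Visscher and Martin \cite{CDM} developed it for Brauer algebras, with the type D chambers that appear in \S\ref{s:o}. Our contribution is the observation that this principle, applied to the sequence of Lemma~\ref{lem:branch}, determines all of the homology.

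\subsection{Overview of proof}\label{ss:overview}

We work with the multilinear part of the Koszul complex, which is spanned by decorated matchings. The steps are as follows.
\begin{enumerate}
\item[(a)] Adding an edge in all possible ways is a homotopy between the Casimir operator and an explicit scalar on $L^\lambda_\bullet$.
\item[(b)] The last vertex is either matched or unmatched. This gives a short exact sequence.
\item[(c)] In one Casimir eigenspace of the long exact sequence, every third term vanishes. This expresses the homology for a partition in terms of that for a smaller one.
\end{enumerate}

\subsection{Notation and conventions}

The ground field is $\bC$. A partition $\lambda$ has $|\lambda|$ boxes, $\ell(\lambda)$ rows and transpose $\lambda^\dag$. The box in row $r$ and column $s$ has content $s-r$, and $\ct(\lambda)$ is the sum of the contents. Sums over $\lambda^+$ and $\lambda^-$ run over the partitions obtained from $\lambda$ by adding and by removing one box. For sequences, ``decreasing'' means strictly decreasing, and $e_j$ is the $j$th unit vector.

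\section{Preliminaries}

\subsection{Symmetric groups}\label{ss:sym}

For $|\lambda|=d$, let $M_\lambda$ be the corresponding irreducible representation of $\fS_d$. By Schur--Weyl duality it is the $(1,\dots,1)$ weight space of $\bS_\lambda(\bC^d)$. We use two standard facts \cite[\S4]{FH}, \cite[I.7]{Mac}. The restriction of $M_\lambda$ to $\fS_{d-1}$ is $\bigoplus M_{\lambda^-}$. The sum $T$ of all transpositions acts on $M_\lambda$ by $\ct(\lambda)$.

\subsection{The Casimir operator}\label{ss:cas}

Let $V$ have dimension $N$ and a non-degenerate form with $\langle u,u'\rangle=\eps\langle u',u\rangle$, where $\eps=\pm1$. Let $G$ be its isometry group. Choose bases $v_t$ and $v^t$ with $\langle v_s,v^t\rangle=\delta_{st}$. Define operators on $V\otimes V$ by
\[
P(u\otimes u')=u'\otimes u,\qquad Q(u\otimes u')=\langle u,u'\rangle\sum_t v_t\otimes v^t.
\]
Let $\Omega$ be the Casimir element of the Lie algebra of $G$ for the form $\frac12\tr(XY)$. It acts by a scalar on each irreducible representation of $G$, so taking an eigenspace of $\Omega$ is an exact functor. On $V^{\otimes f}$ we have the well-known formula
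\begin{equation}\label{eq:omega}
\Omega=(N-\eps)f+2\sum_{a<b}(P_{ab}-Q_{ab}),
\end{equation}
where the subscripts indicate the factors acted on.

To check this, take the matrix units $X_{st}u=\langle u,v^t\rangle v_s$, whose adjoints are given by $X_{ts}^*u=\langle v_t,u\rangle v^s$. The orthogonal projection from $\mathfrak{gl}(V)$ to the Lie algebra of $G$ is $X\mapsto\frac12(X-X^*)$. So the tensor dual to our form is $\sum_{s,t}X_{st}\otimes(X_{ts}-X_{ts}^*)$. This tensor acts on $V\otimes V$ as $P-Q$, and $\sum_{s,t}X_{st}(X_{ts}-X_{ts}^*)$ acts on $V$ as $N-\eps$.

\subsection{Chambers}\label{ss:chambers}

Let $W$ be a finite reflection group with open fundamental chamber $C$. A point $x$ is \textbf{regular} if no root vanishes on it, and \textbf{singular} otherwise. The singular points are those with non-trivial stabilizer. For regular $x$ there is a unique $w\in W$ with $wx\in C$, and the length of $w$ is the number of reflecting hyperplanes separating $x$ from $C$ \cite[\S\S1.6--1.12]{Hum}. We apply this to groups of infinite rank acting on sequences with a fixed tail. The far entries of such a sequence never have to move, so each application takes place in a finite group.

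\subsection{Border strips}\label{ss:strips}

Let $x=\lambda^\dag+\rho$, where $\rho$ is any sequence with $\rho_{j+1}=\rho_j-1$. Suppose we remove from $\lambda$ a border strip of size $p>0$ that starts at the bottom of the first column and occupies $c$ columns. Then $x$ is replaced by $(x_2,\dots,x_c,x_1-p,x_{c+1},\dots)$; see \cite[I.1, Example 8]{Mac}. Thus the removal is possible, leaving a partition, exactly when $x_1-p$ is not an entry of $x$. In that case $c=\#\{j:x_j>x_1-p\}$.

\section{Symplectic groups}\label{s:sp}

In this section $G=\Sp(V)$, $N=2n$ and $\eps=-1$. We keep the letters $N$ and $\eps$ in the formulas so that they can be reused in \S\ref{s:o}.

\subsection{Representations of $\Sp(V)$}

Call $\lambda$ \textbf{admissible} if $\ell(\lambda)\le n$. We recall Weyl's construction \cite{Wey}, \cite[\S17.3]{FH}. The quotient of $V^{\otimes d}$ by all tensors that contain $\sum_tv_t\otimes v^t$ in some pair of positions is
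\begin{equation}\label{eq:weyl}
\bigoplus_{|\lambda|=d,\ \lambda\text{ admissible}}M_\lambda\otimes\bS_{[\lambda]}(V),
\end{equation}
and the $\bS_{[\lambda]}(V)$, for all admissible $\lambda$, are irreducible and pairwise non-isomorphic.

\subsection{The Littlewood complex}\label{ss:spcx}

Let $E=\bC^d$ and $U=\lw^2E$. For $u\in V$, write $u(a)\in E\otimes V$ for the tensor product of the $a$th basis vector with $u$. The quadrics $q_{ab}=\sum_tv_t(a)v^t(b)$ satisfy $q_{ba}=\eps q_{ab}$. Their Koszul complex is $\Sym(E\otimes V)\otimes\lw^\bullet U$. It has anticommuting generators $\theta_{ab}=\eps\theta_{ba}$ of degree $1$, and differential $\partial\theta_{ab}=q_{ab}$. By definition \cite[\S3.2]{SSW}, $L^\lambda_\bullet$ is the multiplicity space of $\bS_\lambda(E)$ in this complex, for any $E$ of dimension at least $\ell(\lambda)$.

Let $K^d$ be the $(1,\dots,1)$ weight space of the Koszul complex. By \S\ref{ss:sym},
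\[
K^d=\bigoplus_{|\lambda|=d}M_\lambda\otimes L^\lambda_\bullet .
\]
In degree $i$ it is spanned by the monomials
\[
\xi=\theta_{a_1b_1}\cdots\theta_{a_ib_i}\,u_1(c_1)\cdots u_f(c_f),\qquad 2i+f=d,
\]
in which each of $1,\dots,d$ occurs once. We view $\xi$ as a matching on $d$ vertices, with \textbf{edges} $\{a_r,b_r\}$ and with a vector attached to each \textbf{free} vertex $c_r$. The group $\fS_d$ acts by relabeling vertices. The quotient \eqref{eq:weyl} is $\rH_0(K^d)$, so
\begin{equation}\label{eq:H0}
\rH_0(L^\lambda_\bullet)=\bS_{[\lambda]}(V)\text{ if $\lambda$ is admissible},\qquad \rH_0(L^\lambda_\bullet)=0\text{ otherwise}.
\end{equation}

\subsection{The modification rule}\label{ss:sprule}

Put $\rho_j=-j-\frac12(N-\eps-1)$, so that $\rho=(-n-1,-n-2,\dots)$. Let $\cX$ be the set of sequences that differ from $\rho$ by a finitely supported integer sequence. The map $\lambda\mapsto x(\lambda)=\lambda^\dag+\rho$ identifies partitions with the decreasing elements of $\cX$.

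Let $W$ be the group of signed permutations that change finitely many coordinates. Its roots, up to sign, are the linear forms $x_r-x_s$ for $r<s$ and $x_r+x_s$ for $r\le s$. We take the chamber $C=\{0>x_1>x_2>\cdots\}$. Its points in $\cX$ are the $x(\mu)$ with $\mu$ admissible. For regular $x\in\cX$, let $\tau(x)$ be the admissible partition $\mu$ with $x(\mu)\in Wx$, and put
\[
\iota(x)=\#\{\text{roots $x_r+x_s$ that are positive on $x$}\}.
\]

The Weyl group form of the rule \cite[\S3.4]{SSW} is the following. If $x=x(\lambda)$ is singular, then $i_{2n}(\lambda)=\infty$. Otherwise $i_{2n}(\lambda)$ is the length of the element of $W$ that moves $x$ into $C$, and $\tau_{2n}(\lambda)=\tau(x)$. Since $x$ is decreasing, no root $x_r-x_s$ separates it from $C$. So \S\ref{ss:chambers} gives $i_{2n}(\lambda)=\iota(x)$, as in Theorem~\ref{thm:intro}.

The border strip form goes back to King \cite{Kin}. As long as $\ell(\lambda)>n$, one removes the border strip of size $2(\ell(\lambda)-n-1)$ that starts at the bottom of the first column. If a strip is empty or cannot be removed, then $i_{2n}(\lambda)=\infty$. Otherwise $\tau_{2n}(\lambda)$ is the final partition, and $i_{2n}(\lambda)$ is the sum of the numbers of columns of the strips. The next result, for which see also \cite[\S3.4]{SSW} and \cite[\S2.4]{Sam}, is not needed in the induction.

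\begin{proposition}\label{prop:strips}
The two forms of the rule agree.
\end{proposition}

\begin{proof}
The strip has size $2x_1$. By \S\ref{ss:strips}, the step fails exactly when $-x_1$ is an entry of $x$, and then $x$ is singular. Otherwise the step replaces $x_1$ by $-x_1$ and sorts, which preserves the orbit. The strip has $c=\#\{s:x_1+x_s>0\}$ columns. After the replacement, no sum involving the new entry is positive, and the other sums are unchanged. So $\iota$ drops by $c$.
\end{proof}

The \textbf{neighbors} of $x\in\cX$ are the sequences $x\pm e_j$. Put $\kappa(x)=\sum_j(\rho_j^2-x_j^2)$. This function is $W$-invariant, and
\begin{equation}\label{eq:kappa}
\kappa(x\pm e_j)=\kappa(x)\mp2x_j-1 .
\end{equation}
A box added to column $j$ of $\lambda$ has content $j-\lambda_j^\dag-1$, and $-2x_j-1=N-\eps+2(j-\lambda^\dag_j-1)$. Adding the boxes one at a time, we get
\begin{equation}\label{eq:content}
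\kappa(x(\lambda))=(N-\eps)|\lambda|+2\ct(\lambda).
\end{equation}

\begin{lemma}\label{lem:nojump}
No root is positive on one of two neighbors and negative on the other.
\end{lemma}

\begin{proof}
After we replace $2x_r$ by $x_r$, each root takes integer values and changes by at most $1$.
\end{proof}

\subsection{The main theorem}

We can now state the theorem in the notation of \cite{SSW}.

\begin{theorem}\label{thm:sp}
For every partition $\lambda$, the group $\rH_i(L^\lambda_\bullet)$ is $\bS_{[\tau_{2n}(\lambda)]}(V)$ if $i=i_{2n}(\lambda)$, and is zero otherwise.
\end{theorem}

For $x\in\cX$, put $S(x)=\bS_{[\tau(x)]}(V)$ if $x$ is regular and $S(x)=0$ if $x$ is singular. We must show that the homology of $L^\lambda_\bullet$ is $S(x(\lambda))$, in degree $\iota(x(\lambda))$. We carry out the steps of \S\ref{ss:overview}.

\Step{a} We compute the action of the Casimir operator.

\begin{lemma}\label{lem:casimir}
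The operator $\Omega$ acts on the homology of $L^\lambda_\bullet$ by the scalar $\kappa(x(\lambda))$.
\end{lemma}

\begin{proof}
Let $\xi\in K^d$ be a monomial with $i$ edges and $f$ free vertices. For free vertices $a\ne b$, let $p_{ab}\xi$ be the result of replacing the factor $u(a)u'(b)$ by $\langle u,u'\rangle$. Since $p_{ba}=\eps p_{ab}$, the formula
\[
h\xi=\sum_{\{a,b\}\text{ free}}\theta_{ab}\,p_{ab}\xi
\]
defines an $\fS_d\times G$-equivariant map of degree $1$. We claim that
\begin{equation}\label{eq:homotopy}
2(\partial h+h\partial)=(N-\eps)d+2T-\Omega .
\end{equation}
This suffices: by \S\ref{ss:sym} and \eqref{eq:content}, it shows that $\kappa(x(\lambda))-\Omega$ is null-homotopic on $L^\lambda_\bullet$.

We have $\partial h\xi=\sum Q_{ab}\xi-\sum\theta_{ab}\,\partial p_{ab}\xi$, where both sums are over free pairs and $Q_{ab}=q_{ab}p_{ab}$. A term of $h\partial\xi$ is obtained by freeing the ends of an edge $\{c,c'\}$ and then joining two free vertices. Writing $\theta_{cc'}$ as the first factor of $\xi$, we find three kinds of terms.
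\begin{itemize}
\item Neither $c$ nor $c'$ is joined. These terms add up to $\sum\theta_{ab}\,\partial p_{ab}\xi$.
\item We join $c$ to $c'$. Since $p_{cc'}q_{cc'}=N$, the term is $N\xi$.
\item We join one end, say $c$, to a vertex $b$ that is free in $\xi$. Since $p_{cb}(q_{cc'}u(b))=u(c')$, the factor $\theta_{cc'}u(b)$ becomes $\theta_{cb}u(c')$. The term is $(b\ c')\xi$.
\end{itemize}
Hence
\[
(\partial h+h\partial)\xi=Ni\,\xi+\sum_{\{a,b\}\text{ free}}Q_{ab}\xi+\sum_{b\text{ free},\ c\text{ not free}}(b\ c)\xi .
\]
Now consider the other transpositions in $T\xi$. A transposition of two free vertices acts as $P_{ab}$. A transposition of the two ends of an edge acts as $\eps$. The transpositions between two different edges cancel in pairs, because $(a\ a')$ and $(b\ b')$ send $\theta_{ab}\theta_{a'b'}$ to $\theta_{a'b}\theta_{ab'}$ and $\theta_{ab'}\theta_{a'b}$. Therefore
\[
(\partial h+h\partial)\xi=(N-\eps)i\,\xi+T\xi-\sum_{\{a,b\}\text{ free}}(P_{ab}-Q_{ab})\xi .
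\]
Since $2i=d-f$, the claim follows from \eqref{eq:omega}.
\end{proof}

\Step{b} We relate partitions that differ by a box.

\begin{lemma}\label{lem:branch}
There is a $G$-equivariant exact sequence of complexes
\[
0\to L^\lambda_\bullet\otimes V\to\bigoplus L^{\lambda^+}_\bullet\to\bigoplus L^{\lambda^-}_{\bullet-1}\to0 .
\]
\end{lemma}

\begin{proof}
Let $d=|\lambda|$. The monomials of $K^{d+1}$ in which $d+1$ is free span a subcomplex $K^d\otimes V$. The quotient is the direct sum, over $a\le d$, of $\theta_{a,d+1}$ times a copy of $K^{d-1}$ on the remaining vertices. It is thus induced from $\fS_{d-1}$ to $\fS_d$ and shifted by one; it is zero if $d=0$. Apply $\Hom_{\fS_d}(M_\lambda,-)$, and use the restriction rule and Frobenius reciprocity.
\end{proof}

In degree zero this recovers the classical rule for tensoring with $V$.

\begin{corollary}\label{cor:pieri}
If $x\in\cX$ is regular, then $S(x)\otimes V\cong\bigoplus_yS(y)$, where $y$ runs over the neighbors of $x$. The operator $\Omega$ acts on $S(y)$ by $\kappa(y)$.
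\end{corollary}

\begin{proof}
Both statements are $W$-invariant. The second then follows from \eqref{eq:H0} and Lemma~\ref{lem:casimir}. For the first, we may assume $x=x(\mu)$ with $\mu$ admissible. By Lemma~\ref{lem:nojump}, the regular neighbors of $x$ lie in $C$, so they correspond to the admissible $\mu^\pm$. Lemma~\ref{lem:branch} and \eqref{eq:H0} give an exact sequence
\[
\bigoplus\bS_{[\mu^-]}(V)\to\bS_{[\mu]}(V)\otimes V\to\bigoplus_{\mu^+\text{ admissible}}\bS_{[\mu^+]}(V)\to0 .
\]
The same sequence for $\mu^-$ gives a non-zero map $\bS_{[\mu^-]}(V)\otimes V\to\bS_{[\mu]}(V)$. As $V\cong V^*$, each $\bS_{[\mu^-]}(V)$ occurs in $\bS_{[\mu]}(V)\otimes V$. The irreducibles in the two sums are pairwise non-isomorphic, so the first map is injective.
\end{proof}

\Step{c} We prove the theorem for a partition $\nu$ by induction on $|\nu|$. It is clear for $\nu=\varnothing$. Otherwise put $k=\nu_1$, and let $\lambda$ be $\nu$ with the bottom box of column $k$ removed. Put
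\[
x=x(\lambda),\qquad z=x(\nu)=x+e_k .
\]
Write $\rH_i(y)=\rH_i(L^\eta_\bullet)$ if $y=x(\eta)$, and $\rH_i(y)=0$ if $y$ is not decreasing. A neighbor of $x$ that is not decreasing has two equal entries, so it is singular. Hence, by induction, $\rH_\bullet(y)$ is $S(y)$ in degree $\iota(y)$ for $y=x$ and for every $y=x-e_j$.

The entries of $x$ are distinct, so there is at most one index $j$ with $x_j=-x_k$; we allow $j=k$. If it exists, put $y=x-e_j$. By \eqref{eq:kappa}, the only neighbors of $x$ on which $\kappa$ takes the value $\kappa(z)$ are $z$ and $y$. Take the long exact sequence of Lemma~\ref{lem:branch} and pass to the $\kappa(z)$-eigenspace of $\Omega$. By Lemma~\ref{lem:casimir} the result is
\begin{equation}\label{eq:les}
\cdots\to\rH_i(y)\to\bigl(\rH_i(x)\otimes V\bigr)_{\kappa(z)}\to\rH_i(z)\to\rH_{i-1}(y)\to\cdots,
\end{equation}
where the terms $\rH_\bullet(y)$ are absent if $j$ does not exist. A root that vanishes on $x$ and does not involve the index $k$ also vanishes on $z$. Therefore:
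\begin{equation}\label{eq:wall}
\text{if $z$ is regular, then no root other than $x_j+x_k$ vanishes on $x$.}
\end{equation}

\smallskip
\emph{Case 1: $j$ does not exist.} Then $\rH_i(z)\cong(\rH_i(x)\otimes V)_{\kappa(z)}$. If $x$ is singular, this is zero, and $z$ is singular by \eqref{eq:wall}. If $x$ is regular, Corollary~\ref{cor:pieri} shows that $\rH_\bullet(z)$ is $S(z)$ in degree $\iota(x)$. When $z$ is regular as well, $\iota(x)=\iota(z)$ by Lemma~\ref{lem:nojump}.

\smallskip
\emph{Case 2: $j$ exists.} Then the root $x_j+x_k$ vanishes on $x$. So $\rH_\bullet(x)=0$ and $\rH_i(z)\cong\rH_{i-1}(y)$. The reflection in this root fixes $x$ and exchanges $e_k$ with $-e_j$. It therefore exchanges $z$ with $y$, and $S(z)=S(y)$. Suppose $y$ and $z$ are regular. The root $x_j+x_k$ is negative on $y$ and positive on $z$. Every other root has the same sign on $y$, $x$ and $z$, by \eqref{eq:wall} and Lemma~\ref{lem:nojump}. So $\iota(z)=\iota(y)+1$.

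\smallskip
In both cases $\rH_\bullet(z)$ is $S(z)$ in degree $\iota(z)$. This proves Theorems~\ref{thm:sp} and~\ref{thm:intro}. \qed

\subsection{Examples}

We continue the computation of \S\ref{ss:introex}, with $n=1$.

\begin{example}
For $\nu=(2,1,1)$ we have $\lambda=(1,1,1)$, $k=2$ and $x=(1,-3,-4,\dots)$. This is Case~1. The homology lies in degree $1$ and is the $8$-eigenspace of $\Omega$ on $V\otimes V$, namely $\Sym^2V$.
\end{example}

\begin{example}
For $\nu=(2,2,1,1)$ we have $\lambda=(2,1,1,1)$, $k=2$ and $x=(2,-2,-4,\dots)$. This is Case~2, with $j=1$ and $y=x(2,1,1)$. So the homology is $\Sym^2V$ in degree $2$.
\end{example}

\section{Orthogonal groups}\label{s:o}

\subsection{The Littlewood complex}

Let $V$ be an orthogonal space of dimension $m$, so that $G=\bO(V)$, $N=m$ and $\eps=1$. Now $\lambda$ is \textbf{admissible} if $\lambda_1^\dag+\lambda_2^\dag\le m$, and Weyl's construction \eqref{eq:weyl} holds as stated \cite{Wey}, \cite[\S19.5]{FH}. We define $L^\lambda_\bullet$ and $K^d$ as in \S\ref{ss:spcx}, with $U=\Sym^2E$. We will need a bound on the length of the complex.

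\begin{lemma}\label{lem:bound}
If $\nu$ has $k$ columns, then $L^\nu_i=0$ for $i>\binom k2$.
\end{lemma}

\begin{proof}
Identify the vertices with the boxes of $\nu$, and let $A$ be the signed sum of the permutations that preserve each column. Since $AM_\nu\ne0$, it suffices to show that $A$ kills every monomial with more than $\binom k2$ edges. Such a monomial has an edge $\{a,b\}$ inside a column, or two edges $\{a,b\}$ and $\{a',b'\}$ with $a,a'$ in one column and $b,b'$ in another. In the first case it is fixed by the odd permutation $(a\ b)$. In the second it is negated by the even permutation $(a\ a')(b\ b')$. Either way $A$ kills it.
\end{proof}

\subsection{The modification rule}

Now $\rho=(-m/2,-m/2-1,\dots)$, and $W$ consists of the signed permutations with an even number of sign changes. The roots are $x_r\pm x_s$ for $r<s$, so $x$ is regular exactly when the $|x_r|$ are distinct. The chamber is $C=\{x_1>x_2>\cdots,\ x_1+x_2<0\}$, and again its points in $\cX$ are the $x(\mu)$ with $\mu$ admissible. Define $\tau$, $\iota$, $\kappa$ and $S$ as before. The Weyl group rule of \cite[\S4.4]{SSW} gives $i_m(\lambda)=\iota(x)$ and $\tau_m(\lambda)=\tau(x)$ if $x=x(\lambda)$ is regular, and $i_m(\lambda)=\infty$ otherwise.

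In the border strip form, one removes strips of size $2\ell(\lambda)-m=2x_1$ as long as this is positive. A strip with $c$ columns contributes $c-1$ to $i_m$. If the number of strips is odd, one finally replaces the length $\mu_1^\dag$ of the first column by $m-\mu_1^\dag$. The proof of Proposition~\ref{prop:strips} applies. Each removal changes one sign and lowers $\iota$ by $c-1$, since $2x_1$ is no longer a root. The final replacement negates $x_1$, which preserves $C$ and makes the number of sign changes even.

\subsection{The main theorem}

The following is \cite[Theorem 4.4]{SSW}.

\begin{theorem}\label{thm:o}
As a representation of $\bO(V)$, the group $\rH_i(L^\lambda_\bullet)$ is $\bS_{[\tau_m(\lambda)]}(V)$ if $i=i_m(\lambda)$, and is zero otherwise.
\end{theorem}

\begin{proof}
The roots take integer values on $\cX$, so Lemma~\ref{lem:nojump} holds. Steps a and b were written for either sign $\eps$. Step c also applies word for word, except when $j=k$, because $2x_k$ is not a root. So assume that $x_k=0$ and $y=x-e_k$.

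The entries of $y$ and $z$ have the same absolute values, so both are singular or both are regular. Suppose they are singular. Then $\rH_\bullet(y)=0$. Also $(\rH_\bullet(x)\otimes V)_{\kappa(z)}=0$, either because $x$ is singular or by Corollary~\ref{cor:pieri}. Hence $\rH_\bullet(z)=0$ by \eqref{eq:les}.

Suppose they are regular. Then $x$ is regular by \eqref{eq:wall}, and Lemma~\ref{lem:nojump} gives $\iota(y)=\iota(x)=\iota(z)$. Call this number $t$. By Corollary~\ref{cor:pieri}, the sequence \eqref{eq:les} reduces to
\[
0\to\rH_{t+1}(z)\to S(y)\to S(y)\oplus S(z)\to\rH_t(z)\to0,
\]
and $\rH_i(z)=0$ for all other $i$. Since $x_1>\dots>x_k=0$, we have $t\ge\binom k2$. So $\rH_{t+1}(z)=0$ by Lemma~\ref{lem:bound}, and $\rH_t(z)\cong S(z)$ by complete reducibility.
\end{proof}

\section{General linear groups}

\subsection{The Littlewood complex}

Let $G=\GL(V)$ with $\dim V=n$. A pair $(\lambda,\lambda')$ is \textbf{admissible} if $\ell(\lambda)+\ell(\lambda')\le n$. The complex $L^{\lambda,\lambda'}_\bullet$ is the multiplicity space of $\bS_\lambda(E)\otimes\bS_{\lambda'}(E')$ in the Koszul complex $\Sym(E\otimes V\oplus E'\otimes V^*)\otimes\lw^\bullet(E\otimes E')$.

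The multilinear part is spanned by matchings on $d=|\lambda|$ black and $d'=|\lambda'|$ white vertices. Edges join vertices of opposite colors. Free black vertices carry vectors and free white vertices carry covectors. We have $\partial\theta_{ab}=\sum_tv_t(a)v^t(b)$ for $a$ black and $b$ white, where $v_t$ and $v^t$ are dual bases of $V$ and $V^*$. Weyl's construction for mixed tensors \cite[\S1]{Koi}, \cite[Theorem 3.3]{Bry} says that $\rH_0(L^{\lambda,\lambda'}_\bullet)$ is the irreducible $\bS_{[\lambda,\lambda']}(V)$ if the pair is admissible, and is zero otherwise. These irreducibles are pairwise non-isomorphic.

\subsection{The modification rule}

Define $\rho_j$ by the formula of \S\ref{ss:sprule} with $N=n$ and $\eps=0$. Encode a pair by the two-sided sequence
\[
x(\lambda,\lambda')=(\dots,x_{-2},x_{-1},x_1,x_2,\dots),\qquad x_j=\lambda_j^\dag+\rho_j,\qquad x_{-j}=-(\lambda')^\dag_j-\rho_j .
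\]
Each half is decreasing, and $x_1-x_{-1}=\ell(\lambda)+\ell(\lambda')-n-1$. Let $W$ be the group of permutations that move finitely many coordinates. The roots are $x_r-x_s$, and $C$ consists of the decreasing sequences, which correspond to the admissible pairs. For regular $x$, let $\tau(x)$ be the pair obtained by sorting $x$, and put
\[
\iota(x)=\#\{(r,s):r<0<s,\ x_r<x_s\}.
\]
The Weyl group rule of \cite[\S5.4]{SSW}, due to Koike \cite{Koi}, gives $i_n(\lambda,\lambda')=\iota(x)$ and $\tau_n(\lambda,\lambda')=\tau(x)$ if $x=x(\lambda,\lambda')$ is regular, and $i_n(\lambda,\lambda')=\infty$ otherwise.

In the border strip form, one removes a strip of size $x_1-x_{-1}$ from each partition of a non-admissible pair. Strips with $c$ and $c'$ columns contribute $c+c'-1$. By \S\ref{ss:strips}, this step exchanges $x_1$ with $x_{-1}$ and sorts each half, and it can fail only if $x$ is singular. It destroys exactly the $c+c'-1$ inversions that involve one of these two entries. So the two forms agree.

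\subsection{The main theorem}

The following is \cite[Theorem 5.5]{SSW}.

\begin{theorem}\label{thm:gl}
The group $\rH_i(L^{\lambda,\lambda'}_\bullet)$ is $\bS_{[\tau_n(\lambda,\lambda')]}(V)$ if $i=i_n(\lambda,\lambda')$, and is zero otherwise.
\end{theorem}

\begin{proof}
Put $\kappa(x)=\sum_{j\ne0}(\rho_{|j|}^2-x_j^2)$, and define $S(x)$ as before. The neighbors of $x$ are now the sequences $x+e_j$. This move adds a box to $\lambda$ if $j>0$ and removes one from $\lambda'$ if $j<0$. It changes $\kappa$ by $-2x_j-1$, and Lemma~\ref{lem:nojump} holds.

\Step{a} Take $\Omega=\sum X_{st}X_{ts}$, where the $X_{st}$ are the matrix units. Then \eqref{eq:omega} holds with $N=n$ and $\eps=0$, provided that $P_{ab}$ is summed over pairs of equal color and $Q_{ab}$ over pairs of opposite colors. Let $h$ join free vertices of opposite colors, and let $T$ be the sum of the transpositions that preserve colors. The count in Lemma~\ref{lem:casimir} is unchanged, except that no transposition exchanges the ends of an edge. It gives $2(\partial h+h\partial)=n(d+d')+2T-\Omega$. So $\Omega$ acts on the homology of $L^{\lambda,\lambda'}_\bullet$ by
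\[
n(d+d')+2\ct(\lambda)+2\ct(\lambda')=\kappa(x(\lambda,\lambda')).
\]

\Step{b} A new black vertex is either free or joined to a white vertex. As in Lemma~\ref{lem:branch}, this gives
\[
0\to L^{\lambda,\lambda'}_\bullet\otimes V\to\bigoplus L^{\lambda^+,\lambda'}_\bullet\to\bigoplus L^{\lambda,(\lambda')^-}_{\bullet-1}\to0 .
\]
A new white vertex gives the corresponding sequence for $V^*$. Corollary~\ref{cor:pieri} follows as before, with the sequence for $V^*$ used in place of self-duality.

\Step{c} We induct on $|\nu|+|\nu'|$. The statement is symmetric under exchanging the two partitions and replacing $V$ by $V^*$, so we may assume $\nu\ne\varnothing$. Remove a box from $\nu$, and write $z=x(\nu,\nu')=x+e_k$ with $k>0$. There is at most one $j<0$ with $x_j=x_k$. If it exists, put $y=x+e_j$. With $\rH_\bullet(y)=0$ when a half of $y$ is not decreasing, we obtain \eqref{eq:les}, and \eqref{eq:wall} holds for the root $x_k-x_j$. Case~1 is unchanged. In Case~2, the transposition of $j$ and $k$ fixes $x$ and exchanges $y$ with $z$. The root $x_k-x_j$ is negative on $y$ and positive on $z$. So, when these are regular, $\iota(z)=\iota(y)+1$ as before.
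\end{proof}

\begin{thebibliography}{CKW}

\bibitem[Bry]{Bry} R.~K. Brylinski, Matrix concomitants with the mixed tensor model, \emph{Adv. Math.} \textbf{100} (1993), 28--52.

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon, W. Wang, Kostant homology formulas for oscillator modules of Lie superalgebras, \emph{Adv. Math.} \textbf{224} (2010), arXiv:0901.0247.

\bibitem[CDM]{CDM} A. Cox, M. De Visscher, P. Martin, Alcove geometry and a translation principle for the Brauer algebra, \emph{J. Pure Appl. Algebra} \textbf{215} (2011), arXiv:0807.3892.

\bibitem[DW]{DW} X. Dong, M.~L. Wachs, Combinatorial Laplacian of the matching complex, \emph{Electron. J. Combin.} \textbf{9} (2002), R17.

\bibitem[Enr]{Enr} T.~J. Enright, Analogues of Kostant's $\mathfrak u$-cohomology formulas for unitary highest weight modules, \emph{J. Reine Angew. Math.} \textbf{392} (1988), 27--36.

\bibitem[FH]{FH} W. Fulton, J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

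\bibitem[Get]{Get} E. Getzler, The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces, arXiv:math/9903147.

\bibitem[HLT]{HLT} P.-Y. Huang, N. Lam, T.-M. To, Super duality and homology of unitarizable modules of Lie algebras, arXiv:1012.1087.

\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. \textbf{750}, Springer, 1979.

\bibitem[JW]{JW} T. J\'ozefiak, J. Weyman, Representation-theoretic interpretation of a formula of D.~E. Littlewood, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988), 193--196.

\bibitem[Kin]{Kin} R.~C. King, Modification rules and products of irreducible representations of the unitary, orthogonal, and symplectic groups, \emph{J. Math. Phys.} \textbf{12} (1971), 1588--1598.

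\bibitem[Koi]{Koi} K. Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, \emph{Adv. Math.} \textbf{74} (1989), 57--86.

\bibitem[KT]{KT} K. Koike, I. Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, \emph{J. Algebra} \textbf{107} (1987), 466--511.

\bibitem[Kos]{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Sam]{Sam} S.~V Sam, Homology of analogues of Heisenberg Lie algebras, \emph{Math. Res. Lett.} \textbf{22} (2015), arXiv:1307.1901.

\bibitem[SSW]{SSW} S.~V Sam, A. Snowden, J. Weyman, Homology of Littlewood complexes, \emph{Selecta Math. (N.S.)} \textbf{19} (2013), 655--698, arXiv:1209.3509.

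\bibitem[Wey]{Wey} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

\bibitem[Zuc]{Zuc} G. Zuckerman, Tensor products of finite and infinite dimensional representations of semisimple Lie groups, \emph{Ann. of Math.} \textbf{106} (1977), 295--308.

\end{thebibliography}

\end{document}
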